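\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\oo}{\mathbf{o}}

\begin{document}
\title[Instability of a compressible liquid crystal model]{On instability of Ericksen--Leslie's hyperbolic liquid crystal model in planar compressible flow without damping}
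\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional compressible Ericksen--Leslie system with director inertia and no damping. Whenever the speed of sound differs from the speed of director waves, we construct data that are arbitrarily small in every Sobolev space and whose smooth solutions reach an arbitrarily large director gradient. It follows that for generic data, however small, the solution either breaks down in finite time or has an unbounded director gradient. In particular, the damping hypothesis in the small data theorem of Jiang, Luo and Tang cannot be removed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The compressible model without damping}
In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by its density $\rho$, its velocity $\bu$ and a unit director $\bd$. We keep the inertia of the director, and we take one elastic constant and an isotropic viscous stress. The equations are
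\begin{equation}\label{EL}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho\bu)=0,\\
&\rho D\bu+\nabla p(\rho)=\tfrac12\mu_4\Delta\bu+(\tfrac12\mu_4+\xi)\nabla\dv\bu+\dv\Sigma,\\
&\rho D^2\bd=\Delta\bd+(|\nabla\bd|^2-\rho|D\bd|^2)\bd,
\end{aligned}\right.
\end{equation}
where $D=\p_t+\bu\cdot\nabla$ and $\Sigma=\frac12|\nabla\bd|^2I-\nabla\bd\odot\nabla\bd$. This is the model of \cite{JLT} with all Leslie coefficients other than $\mu_4$ and $\xi$ equal to zero. In the general model the director equation contains a term $\lambda_1D\bd$ with $\lambda_1\le0$, which damps director waves when $\lambda_1<0$. Here $\lambda_1=0$, so the waves can lose energy only by moving the viscous fluid.

We work on $\R^2$ with $\bd\in\mathbb{S}^1$, and we assume throughout that
\begin{equation}\label{hyp}
\mu_4>0,\qquad \tfrac12\mu_4+\xi\ge0,\qquad p\in C^\infty(0,\infty),\qquad p'>0,\qquad p'(1)\ne1 .
\end{equation}
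At the equilibrium density $\rho=1$, director waves have speed $1$ and sound has speed $c_0=\sqrt{p'(1)}$. The last condition in \eqref{hyp} says that these speeds differ. It holds for all the laws $p=a\rho^\gamma$, $a>1$, $\gamma\ge1$, considered in \cite{JLT}.

\subsection{Previous results: incompressible model}
Jiang and Luo \cite{JL} proved local well-posedness of the incompressible system, and global existence for small $H^s$ data when $\lambda_1<0$. The undamped case was recorded as open in \cite{JLT}. In three dimensions, small localized data were later shown to give global solutions by Cai and Wang \cite{CW} and by Huang, Jiang, Luo and Zhao \cite{HJLZ1}. In two dimensions, Huang, Jiang and Zhao \cite{HJZ} obtained almost global existence and X.~Wang \cite{Wa} obtained global existence. For unequal elastic constants, Chen, Huang and Liu \cite{CHL} found cusp singularities in one-dimensional Poiseuille flows.

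\subsection{Previous results: compressible model}
Jiang, Luo and Tang \cite[Theorem 1.2]{JLT} showed that if $\lambda_1<0$, then small data on $\R^2$ or $\R^3$ give global solutions with
\begin{equation}\label{JLTbound}
\sup_{t\ge0}\|(\rho-1,\bu,\nabla\bd,D\bd)(t)\|_{H^s}\le C\|(\rho-1,\bu,\nabla\bd,D\bd)(0)\|_{H^s}.
\end{equation}
Without damping, Huang, Jiang, Luo and Zhao \cite{HJLZ2} proved global regularity and scattering for small localized data in three dimensions. We know of no earlier result on the stability or instability of the undamped compressible system in the plane.

\subsection{Main results of this paper}
The results above might suggest that damping is not needed for stability. We show that it is needed in planar compressible flow.

Write $\bd=(\cos\phi,\sin\phi)$, so that $|\nabla\bd|=|\nabla\phi|$, and put
$$\sigma=\log\rho,\qquad w=D\phi,\qquad V=(\sigma,\bu),\qquad \U=(\sigma,\bu,\nabla\phi,w).$$
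For an integer $s\ge3$, let $\mathcal{X}^s$ be the closed subspace of $H^s(\R^2)$ of those $\U$ whose third entry is curl free. Each datum $\U^{in}\in\mathcal{X}^s$ has a unique solution on a maximal interval $[0,T^*)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2)$, and $\|\cdot\|_\infty$ for the supremum norm. The constants in $\lesssim$ and $\sim$ depend only on the coefficients in \eqref{hyp}.

\begin{theorem}[Instability]\label{thm1}
Assume \eqref{hyp}. For every sufficiently small $\eps>0$ there is a radial datum with $\rho^{in}=1$, $\bu^{in}=0$, $\phi^{in},w^{in}\in C_c^\infty(\R^2)$ and
$$\|\U^{in}\|_{H^s}\le C_s\,\eps\,|\log\eps|^{4s}\qquad\text{for all } s\ge1,$$
whose solution satisfies
$$\|\nabla\bd(t_\eps)\|_\infty\ge c\,\eps^{-1/12}$$
at some time $t_\eps<T^*$. Moreover $t_\eps\le\exp(5\eps^{-2}|\log\eps|)$, and $|\rho-1|+|\bu|\lesssim\eps^{1/5}$ on $[0,t_\eps]\times\R^2$.
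\end{theorem}

Thus \eqref{JLTbound} is false for $\lambda_1=0$. No smallness condition in any $H^s$ gives even a uniform bound for $\|\nabla\bd\|_\infty$. The second theorem says that unbounded solutions are typical.

\begin{theorem}[Generic blow-up in finite or infinite time]\label{thm2}
Assume \eqref{hyp} and let $s\ge3$. For all data outside a set of first category in $\mathcal{X}^s$, either $T^*<\infty$, or
$$T^*=\infty\quad\text{and}\quad\limsup_{t\to\infty}\|\nabla\bd(t)\|_\infty=\infty .$$
In particular, such data are dense in every neighborhood of the equilibrium.
\end{theorem}

We do not decide which of the two alternatives occurs. Also, the data are small in the unweighted spaces of \cite{JLT} but not in weighted spaces, and we make no claim about the latter.

We now describe the mechanism. The datum is a weak ring-shaped wave converging from a very large radius, with $\phi_r\approx\eps r^{-1/2}\bar A$. Its elastic pressure expands the fluid where the intensity $\bar A^2$ exceeds a local average $W$, and compresses it elsewhere. The average is taken with an exponential kernel, which is integrable because $c_0\ne1$. In the slow time $\dd\tau=\eps^2\dd t/(2r)$, this gives
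\begin{equation}\label{model}
\p_\tau\bar A=\tfrac12(W-\bar A^2)\bar A
\end{equation}
along characteristics. The maximum of $|\bar A|$ does not grow, which makes it possible to control the solution for a very long time. At a zero of $\bar A$, however, the damping term vanishes while the compression does not, and the zero steepens exponentially in $\tau$. In two dimensions we can make $\tau$ as large as we like by starting far enough away, at no cost in $H^s$. We let the zero become a jump across a layer of width $\ell\ll\eps^2$. When this layer reaches a radius $r$ slightly larger than $\ell$, the gradient has size $\eps r^{-1/2}\gg1$.

Equation \eqref{model} is an asymptotic equation in the sense of H\"ormander \cite{Ho}. Growth of derivatives caused by slowly converging characteristics is known for quasilinear wave equations from the work of Alinhac \cite{Al}; see also \cite{DP,Li} and, in two dimensions, \cite{Yu}. Our fluid estimate follows the energy method of \cite{MN,JLT}. The use of Baire's theorem to pass from instability to unbounded orbits follows Hani \cite{Ha}.

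Section \ref{S2} contains the basic energy law and the radial form of the equations, and Section \ref{S3} the a priori estimates. We justify \eqref{model} in Section \ref{S4} and analyze it in Section \ref{S5}. The two theorems are proved in Sections \ref{S6} and \ref{S7}.

\section{Basic energy law and radial solutions}\label{S2}

In terms of $\phi$ we have $\dv\Sigma=-\Delta\phi\nabla\phi$ and $\rho Dw=\Delta\phi$. Hence $(\sigma,\nabla\phi,w)$ solves a symmetric hyperbolic system coupled to a strongly parabolic system for $\bu$. The classical local theory \cite{Ka} gives a unique maximal solution $\U\in C([0,T^*);\mathcal{X}^s)$. The time $T^*$ is independent of $s$, and $\|\U\|_{H^3}$ is unbounded if $T^*<\infty$. The usual energy and Moser estimates give
\begin{equation}\label{tame}
\|\U(t)\|_{H^3}\le C\|\U(0)\|_{H^3}\exp\Big(C\int_0^t(1+\|\nabla\U\|_\infty^2)\,\dd t'\Big),
\end{equation}
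where $C$ depends on $\sup_{[0,t]}\|\U\|_\infty$. We also use the Brezis--Gallouet inequality \cite{BG},
\begin{equation}\label{BG}
\|f\|_\infty\lesssim\sqrt{\log N}\,\|f\|_{H^1}+N^{-1}\|f\|_{H^2}\qquad(N\ge2).
\end{equation}
Take $f=\nabla\U$ and $N=2+\|\U\|_{H^3}$. Then \eqref{tame} and Gronwall's inequality show that \emph{a solution continues as long as $\|\U\|_{H^2}$ stays bounded}.

Until Section \ref{S7} all solutions are smooth and radial, with $\bu=u(t,r)x/r$. Then $\Delta\bu=\nabla\dv\bu$. After dividing $x$, $t$ and $\phi$ by $\mu_4+\xi$, we may assume that $\mu_4+\xi=1$. Put
$$q=\phi_r,\qquad\Theta=\dv\bu=u_r+\frac ur,\qquad h=\frac12\Big(\frac ur-u_r\Big).$$
The system becomes
\begin{equation}\label{rad}
D\sigma=-\Theta,\qquad\rho Du+p(\rho)_r=\Theta_r-q\Delta\phi,\qquad\rho Dw=\Delta\phi,\qquad D\phi=w.
\end{equation}
With $P(\rho)=\rho\int_1^\rho(p(y)-p(1))y^{-2}\,\dd y$, the basic energy law is
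\begin{equation}\label{energy}
\ddt\int_{\R^2}\Big(P(\rho)+\tfrac12\rho u^2+\tfrac12\rho w^2+\tfrac12q^2\Big)\dd x+\|\Theta\|^2=0 .
\end{equation}

\begin{lemma}\label{Lrad}
For a smooth radial function $f$ that decays at infinity,
$$rf^2\lesssim\|f\|\|f_r\|,\qquad|f_r|\lesssim\|\Delta f\|_{L^2(|x|<r)},\qquad rf_r^2\lesssim\|\nabla f\|\|\Delta f\|_{L^2(|x|<r)}.$$
Moreover $|u|\lesssim\|\Theta\|$, $|h|\lesssim\|\nabla\Theta\|$, and $\|\nabla^jh\|\lesssim\|\nabla^j\Theta\|$ for $j=0,1,2$.
\end{lemma}
\begin{proof}
Integrate $(f^2)_r$ from infinity. Integrate $(rf_r)_r=r\Delta f$, $(r^2f_r^2)_r=2r^2f_r\Delta f$, $(ru)_r=r\Theta$ and $(r^2h)_r=-\frac12r^2\Theta_r$ from zero. In each case apply the Cauchy--Schwarz inequality. The last assertion follows from Minkowski's inequality and $h(x)=\int_0^1y\,\Theta(yx)\,\dd y-\frac12\Theta(x)$.
\end{proof}

Next we put the director equation in characteristic form. Set
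$$k=r\sqrt\rho,\quad\dd z=\sqrt\rho\,\dd r,\quad\p_z=\rho^{-1/2}\p_r,\quad D_\pm=D\pm\p_z,\quad\cL=\rho^{-1}\Delta .$$
In the mass coordinate, $\dd m=\rho r\,\dd r=k\,\dd z$, we have $D=\p_t$, $\p_z=k\p_m$ and $\cL=\p_mk^2\p_m$. Since $D\log k=h$,
\begin{equation}\label{comm}
[D,\p_z]f=h\p_zf,\qquad[D,\cL]f=2h\cL f+2\rho^{-1}h_rf_r .
\end{equation}
Define the incoming and outgoing components of first and second order by
\begin{align*}
A&=\tfrac12\sqrt k\,(w+\p_z\phi),& B&=\tfrac12\sqrt k\,(w-\p_z\phi),\\
\cA&=\tfrac12\sqrt k\,(\cL\phi+\p_zw),&\cB&=\tfrac12\sqrt k\,(\cL\phi-\p_zw).
\end{align*}
They are related by
\begin{equation}\label{rel}
q^2=\frac{\sqrt\rho}{r}(A-B)^2,\qquad\cA=\p_zA-\tfrac12(\p_z\log k)B,\qquad\cB=-\p_zB+\tfrac12(\p_z\log k)A .
\end{equation}
From \eqref{rad} and \eqref{comm} we obtain
\begin{gather}
D_-A=hA-\tfrac12(D_+\log k)B,\qquad D_+B=hB-\tfrac12(D_-\log k)A,\label{AB}\\
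D_-\cA=2h\cA+\tfrac12(D_-\log k)\cB+\sqrt k\,\rho^{-1}h_rq.\label{cA}
\end{gather}
By a \emph{ray} we mean an incoming characteristic, that is, a solution of $r'=u-\rho^{-1/2}$. For a family of rays $r_a(t)$, the spacing $J=\sqrt\rho\,\p_ar_a$ satisfies
\begin{equation}\label{J}
\p_tJ=-hJ,\qquad\dd z=J\,\dd a .
\end{equation}

\section{{\em A priori} estimates}\label{S3}

For $j=1,2$ let $\cD_j=\|\nabla\bu\|_{H^j}^2+\|\nabla\sigma\|_{H^{j-1}}^2$. We first estimate the fluid, treating $\Sigma$ as given.

\begin{lemma}\label{Lfluid}
There are $\eta,c>0$ and functionals $\cE_j\sim\|V\|_{H^j}^2$ such that, as long as $\|V\|_{H^1}+\|\sigma\|_\infty\le\eta$,
\begin{align}
\cE_1'+c\cD_1&\lesssim\|\Sigma\|_{H^1}^2,\label{F1}\\
\cE_2'+c\cD_2&\lesssim\|\Sigma\|_{H^2}^2+(\cD_1+\|\Sigma\|_{H^1}^2)\,\cE_2 .\label{F2}
\end{align}
\end{lemma}
\begin{proof}
The equations read
$$\sigma_t+\Theta=-\bu\cdot\nabla\sigma,\qquad\bu_t+c_0^2\nabla\sigma-\Delta\bu=\dv\Sigma+\mathbf{g},$$
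where $\mathbf{g}=-\bu\cdot\nabla\bu+(c_0^2-p'(\rho))\nabla\sigma+(\rho^{-1}-1)(\Delta\bu+\dv\Sigma)$. For a small fixed $\delta>0$ put
\begin{align*}
\cE_1&=c_0^2\|\sigma\|_{H^1}^2+\|\bu\|_{H^1}^2+\delta\langle\bu,\nabla\sigma\rangle,\\
\cE_2&=\cE_1+c_0^2\|\rho^{-1/2}\Delta\sigma\|^2+\|\nabla\Theta\|^2+\delta\langle\Theta,\Delta\sigma\rangle .
\end{align*}
On differentiation, the cross terms produce $-\delta c_0^2\|\nabla\sigma\|^2$ and $-\delta c_0^2\|\Delta\sigma\|^2$. So the linear terms contribute at most $-2c\cD_j+C\|\Sigma\|_{H^j}^2$ to $\cE_j'$.

By Lemma \ref{Lrad} and Ladyzhenskaya's inequality,
$$\|V\|_\infty\lesssim\eta,\qquad\|V\|_{L^4}^2\lesssim\eta\cD_1^{1/2},\qquad\|\nabla V\|_{L^4}^2\lesssim\eta\cD_2^{1/2}.$$
The top-order transport term in $\cE_1'$ satisfies
$$|\langle\nabla(\bu\cdot\nabla\sigma),\nabla\sigma\rangle|=|\langle h,\sigma_r^2\rangle|\lesssim\|\nabla\Theta\|\|\nabla\sigma\|^2\lesssim\eta\cD_1 .$$
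Since $|\mathbf{g}|+|\bu\cdot\nabla\sigma|\lesssim|V|(|\nabla V|+|\Delta\bu|+|\nabla\Sigma|)$, the other nonlinear terms in $\cE_1'$ are $O(\eta\cD_1+\eta\|\Sigma\|_{H^1}^2)$. This proves \eqref{F1}.

For \eqref{F2}, apply \eqref{comm} to $\sigma$. With Lemma \ref{Lrad} this gives
$$\ddt\|\rho^{-1/2}\Delta\sigma\|^2=-2\langle\Delta\sigma,\Delta\Theta\rangle+O\big(\eta\cD_2+\|\nabla\Theta\|\|\Delta\sigma\|^2\big),$$
and $\|\nabla\Theta\|\|\Delta\sigma\|^2\lesssim(\cD_1\cE_2\cD_2)^{1/2}$. In the cross term, $|\langle\Delta\Theta,\bu\cdot\nabla\sigma\rangle|\lesssim\eta\cD_2$. Finally, $\|\nabla\sigma\|_\infty\lesssim\cE_2^{1/2}$ by Lemma \ref{Lrad}, so
$$\|\nabla\mathbf{g}\|\lesssim\eta\big(\cD_2^{1/2}+\|\Sigma\|_{H^2}\big)+\cE_2^{1/2}\big(\cD_1^{1/2}+\|\Sigma\|_{H^1}\big).$$
Young's inequality completes the proof.
\end{proof}

For the director we use the three pairs
$$(\alpha_1,\beta_1)=(w,\p_z\phi),\qquad(\alpha_2,\beta_2)=(\cL\phi,\p_zw),\qquad(\alpha_3,\beta_3)=(\cL w,\p_z\cL\phi).$$
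Let $X_j[r]^2$ be the integral of $(\alpha_j^2+\beta_j^2)\,\dd m$ over radii less than $r$, and let $X_j=X_j[\infty]$. Note that $X_1^2=2\int(A^2+B^2)\,\dd z$ and $X_2^2=2\int(\cA^2+\cB^2)\,\dd z$. Under the hypothesis of Lemma \ref{Lfluid},
\begin{equation}\label{equiv}
\begin{gathered}
\|(\nabla\phi,w)\|_{H^1}\sim X_1+X_2,\qquad\|(\nabla\phi,w)\|_{H^2}\lesssim X_1+X_2+X_3+\cE_2^{1/2}X_2,\\
\|\Sigma\|_{H^j}\lesssim\|q\|_\infty\|\nabla\phi\|_{H^j}.
\end{gathered}
\end{equation}

\begin{lemma}\label{Lwave}
Assume the hypothesis of Lemma \ref{Lfluid}. Let $\Omega(t)$ contain the support of $(q,w)$, and let $\|\cdot\|_\Omega$ be the supremum over $\Omega(t)$. For every ray $r_\bullet(t)$,
\begin{gather}
\ddt\int_{r>r_\bullet}(A^2+B^2)\,\dd z\le2B^2(t,r_\bullet)+2\|h\|_\Omega\int_{r>r_\bullet}(A^2+B^2)\,\dd z,\label{W1}\\
\ddt X_2[r_\bullet]^2+4\cB^2(t,r_\bullet)\lesssim\|h\|_\Omega X_2[r_\bullet]^2+\cD_1^{1/2}X_2[r_\bullet]\sup_{r\le r_\bullet}|q| .\label{W2}
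\end{gather}
Inequality \eqref{W2} also holds for $r_\bullet=\infty$, without the boundary term. Moreover $X_1'\le\|h\|_\Omega X_1$ and
\begin{equation}\label{W3}
X_3'\lesssim\|h\|_\Omega X_3+\|h_r\|_\Omega X_2+\|q\|_\infty\big(\cD_2^{1/2}+\cE_2^{1/2}\cD_1^{1/2}\big).
\end{equation}
If $(q,w)$ vanishes for $r\le r_\bullet$ at one time, then it does so at all later times.
\end{lemma}
\begin{proof}
By \eqref{comm}, each pair solves $D\alpha_j=\p_m(k\beta_j)+f_j$ and $D\beta_j=k\p_m\alpha_j+h\beta_j+g_j$, where
$$f_1=g_1=g_2=0,\quad f_2=2h\alpha_2+2\rho^{-1}h_rq,\quad f_3=2h\alpha_3+2\rho^{-1}h_rw_r,\quad g_3=\p_zf_2 .$$
Hence
$$\tfrac12D(\alpha_j^2+\beta_j^2)=\p_m(k\alpha_j\beta_j)+\alpha_jf_j+h\beta_j^2+\beta_jg_j .$$
A ray moves with speed $-k$ in the variable $m$. The boundary term in $\ddt X_j[r_\bullet]^2$ is therefore $-k(\alpha_j-\beta_j)^2$, and it has the opposite sign for the exterior region. All assertions now follow from Lemma \ref{Lrad} and the bound
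\begin{equation*}
|g_3|\lesssim|h||\beta_3|+|h_r||\nabla^2\phi|+|q|(|h_{rr}|+|\sigma_r||h_r|).\qedhere
\end{equation*}
\end{proof}

\section{The converging wave far from the origin}\label{S4}

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For small $\eps$ put
$$\Lambda=|\log\eps|,\qquad L=\Lambda^4,\qquad\ell=\eps^{11/5},\qquad R_1=e^L,\qquad R=R_1\,\ell^{-2/\eps^2},$$
$$\psi(a)=\chi(a/L),\qquad A_0(a)=\psi(a)\tanh(La).$$
The initial datum is
\begin{equation}\label{data}
\rho=1,\qquad u=0,\qquad q=w=\eps\,r^{-1/2}A_0(r-R),
\end{equation}
with $\phi=0$ for large $r$. It satisfies $\|\U^{in}\|_{H^s}\le C_s\eps L^s$. Initially $A=\eps A_0(r-R)$ and $B=0$.

We use three more notations:
\begin{itemize}
\item $f\lessapprox g$ means $f\le C\Lambda^Cg$;
\item $f\preceq g$ means $f\le C\eps^{-C}g$;
\item $\oo$ denotes a quantity that is $O(\eps^N)$ for every $N$, uniformly in all variables.
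\end{itemize}
Every negative power of $R_1$ is $\oo$.

For $|a|\le L$ let $r_a(t)$ be the ray with $r_a(0)=R+a$, and let $\rr=r_0$ be the central ray. By Lemma \ref{Lwave} we may take $\Omega=\{r\ge r_{-L}\}$. We call the region $r_{-L}\le r\le r_L$ the \emph{ring}. We write $|f|_j$ for the one-dimensional $H^j$ norm on $(\rr/4,\infty)$ with the measure $\dd r$. The slow time is
$$\tau=\frac{\eps^2}{2}\int_0^t\frac{\dd t'}{\rr(t')} .$$
Let $\kappa=c_0^2-1\ne0$, and let $K(y)=|\kappa|e^{-\kappa y}\mathbf{1}_{\{\kappa y>0\}}$, which is a probability density on $\R$. Extend $q$ by zero to $r<0$ and define the averaged intensity $W$ by convolution in $r$:
\begin{equation}\label{Wdef}
W=\rr\eps^{-2}K*q^2,\qquad\text{so that}\qquad W_r=\kappa(\rr\eps^{-2}q^2-W).
\end{equation}
On the ring we regard $W$ as a function of $(\tau,a)$. We define $\bar J>0$ and $\bar A$ by
\begin{equation}\label{Jbar}
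\p_\tau\bar J^2=A_0^2-W\bar J^2,\qquad\bar J|_{\tau=0}=1,\qquad\bar A=A_0/\bar J .
\end{equation}
Then $\bar A$ solves \eqref{model}.

\begin{proposition}\label{Pfar}
The solution is smooth up to and including the time $t_1$ at which $\rr=R_1$, and $e^{-\tau(t_1)}\sim\ell$. On $[0,t_1]$ the following hold.
\begin{enumerate}
\item[(a)] $\|V\|_{H^2}+X_1\lessapprox\eps$, and $X_2+X_3+|A|_2\preceq1$.
\item[(b)] $|B|_1=\oo$, and the norm of $A$ in $H^1((r_L,\infty);\dd r)$ is $\oo$.
\item[(c)] On the ring, $J=\bar J+\oo$, $A=\eps\bar A+\oo$, $\rr\eps^{-2}q^2=\bar A^2+\oo$ and $|\bar A|\le1+\oo$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by continuity. Consider a time interval starting at $0$ on which $\rr\ge R_1$ and
\begin{equation}\label{boot}
\|V\|_{H^2}\le\sqrt\eps,\qquad|A|+|B|\le3\eps,\qquad\int_0^t\|h\|_\Omega\,\dd t'\le5\tau+1 .
\end{equation}
We shall improve these bounds and prove (a)--(c). Since (a) bounds $\|\U\|_{H^2}$, the solution then continues up to $t_1$.

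By Lemma \ref{Lrad}, $\rr'=-1+O(\rr^{-1/2})$. Hence $\tau=\frac12\eps^2\log(R/\rr)+\oo\le\log(1/\ell)+\oo$, with equality up to $\oo$ when $\rr=R_1$. By \eqref{J} and \eqref{boot}, $J^{\pm1}\preceq1$, so the ring has width $\preceq1$. Then \eqref{rel} gives
\begin{equation}\label{qsup}
\|q\|_\infty^2\le10\,\eps^2/\rr .
\end{equation}

\emph{Step 1. Polynomial bounds.} Let $Z_j=\cE_j+X_1^2+\dots+X_{j+1}^2$. Lemmas \ref{Lfluid} and \ref{Lwave}, together with \eqref{equiv} and \eqref{qsup}, give
\begin{align*}
Z_1'+c\cD_1&\lesssim(\|h\|_\Omega+\eps^2/\rr)Z_1,\\
Z_2'+c\cD_2&\lesssim(\|h\|_\Omega+\eps^2/\rr)Z_2+\eps^{-4}X_2^4\cD_1 .
\end{align*}
In the second line we used $\cE_2\lesssim\eps$, and we estimated the middle term of \eqref{W3} by
$$X_3X_2\|h_r\|_\Omega\lesssim\rr^{-1/2}X_3X_2(\cD_1\cD_2)^{1/4}\le\frac{\eps^2}{\rr}X_3^2+\delta\cD_2+C_\delta\,\eps^{-4}X_2^4\cD_1 $$
with $\delta$ small. The Gronwall factors are at most $Ce^{C\tau}\preceq1$. Using the two inequalities in turn, we find
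\begin{equation}\label{poly}
Z_2(t)+\int_0^t\cD_2\,\dd t'\preceq1,\qquad|A|_2+|B|_2\preceq1 .
\end{equation}
By \eqref{energy}, $\|V\|^2+X_1^2\lesssim\eps^2L$. Also $\cE_2\lesssim\cD_2+\|V\|^2$, and $\|\Sigma\|_{H^2}^2\preceq1/\rr$. So \eqref{F2} gives $\cE_2'+c\cE_2\lesssim\eps^2L$. This proves (a) and improves the first bound in \eqref{boot}.

\emph{Step 2. The outgoing wave.} Put $n(t)=\rr^{-1}+\rr^{-1/2}\cD_2^{1/2}$. Since $\rr$ decreases, \eqref{poly} gives
\begin{equation}\label{nint}
\int_0^tn^2\,\dd t'\preceq1/\rr(t).
\end{equation}
For $r\ge\rr/4$ we have $|h|+|D_\pm\log k|\lesssim n$. From a point of the ring, follow the outgoing characteristic backwards. After a time at most $t_\sharp\preceq1$ it meets $r_{-L}$ or $t=0$, where $B=0$. By \eqref{AB}, the supremum $b(t)$ of $|B|$ over the ring satisfies $b(t)\lesssim\int_{(t-t_\sharp)_+}^tn\,\dd t'$. Therefore
$$b(t)^2+\int_0^tb^2\,\dd t'\preceq1/\rr(t).$$
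Now \eqref{W1} gives $\int_{r>r_L}(A^2+B^2)\,\dd z\preceq1/\rr$. Interpolating with \eqref{poly}, we obtain
\begin{equation}\label{Bsmall}
|B|_1+\|A\|_{H^1((r_L,\infty);\dd r)}\preceq\rr^{-1/4},
\end{equation}
which proves (b). On the ring, \eqref{AB} and \eqref{J} give $|\p_t(JA)|\preceq nb$. Hence
\begin{equation}\label{JA}
JA=\eps A_0+\oo .
\end{equation}

\emph{Step 3. The response of the fluid.} We claim that
\begin{equation}\label{hform}
h=\tfrac14(K*q^2-q^2)+e,\qquad\int_0^t\|e\|_\Omega\,\dd t'=\oo .
\end{equation}
Write the fluid equations as
$$\sigma_t+u_r=f,\qquad u_t+c_0^2\sigma_r-u_{rr}+qq_r=g,$$
where $f=-u\sigma_r-u/r$ and
$$g=-uu_r+(c_0^2-p'(\rho))\sigma_r+(\rho^{-1}-1)(u_{rr}-qq_r)-\frac{2h+q^2}{\rho r}.$$
For $r\ge\rr/4$ we have $|V|+|\nabla V|\lesssim\rr^{-1/2}$. Moreover $|\sigma_r|_1+|u_r|_1+|h|_0\lesssim n$, $|q|_1\preceq\rr^{-1/2}$ and $(u/r)_r=-2h/r$. It follows that
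\begin{equation}\label{fg}
|f_r|_0+|g|_0\preceq\rr^{-1/2}n .
\end{equation}
Let $G=\frac1{2\kappa}K*q^2$. Then $G_r+\kappa G=\frac12q^2$ and $|G|_2\preceq1/\rr$. The function $G$ is nearly a travelling wave. Indeed, with $\p_*=\p_t-\p_r$,
$$\p_*q=(w-q-uq)_r=\big(2k^{-1/2}B+(\rho^{-1/2}-1-u)q\big)_r .$$
So \eqref{Bsmall} gives $|\p_*q|_0\preceq\rr^{-3/4}$, and
\begin{equation}\label{Gstar}
|\p_*G|_1\lesssim|q\,\p_*q|_0\preceq\rr^{-5/4}\le\rr^{-1/4}n .
\end{equation}
The functions $\zeta=(\sigma+G)_r$ and $v=(u-G)_r$ satisfy $|\zeta|_0+|v|_0\preceq n$ and
$$\zeta_t+v_r=f_r+\p_*G_r,\qquad v_t+c_0^2\zeta_r-v_{rr}=(g-\p_*G)_r .$$
Let $\theta$ be a smooth function of $r/\rr$ that vanishes for $r\le\rr/4$ and equals $1$ for $r\ge\rr/2$. Multiply the two equations by $c_0^2\theta^2\zeta$ and $\theta^2v$, and integrate by parts. Since $|\theta_t|+|\theta_r|\lesssim1/\rr$, the bounds \eqref{fg} and \eqref{Gstar} give
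$$\ddt\int\theta^2(c_0^2\zeta^2+v^2)\,\dd r+\int\theta^2v_r^2\,\dd r\preceq\rr^{-1/4}n^2 .$$
The first integral is $\preceq R^{-2}$ at $t=0$. By \eqref{nint},
$$\int_0^t|\theta v_r|_0^2\,\dd t'\preceq\rr(t)^{-5/4},\qquad\int_0^t|v|_0^2\,\dd t'\preceq\rr(t)^{-1}.$$
We have $\|v\|_\Omega^2\le2|v|_0|\theta v_r|_0$. On the time interval where $2^j\le\rr\le2^{j+1}$, H\"older's inequality therefore gives
$$\int\|v\|_\Omega\,\dd t'\preceq2^{j/2}\,2^{-j/4}\,2^{-5j/16}=2^{-j/16}.$$
The sum over $2^{j+1}\ge R_1$ is $\oo$. So is the time integral of $\|u/r\|_\Omega\lesssim\rr^{-3/2}$. Since $u_r=v+\frac12(q^2-K*q^2)$, the claim \eqref{hform} follows. Together with \eqref{qsup} it gives $\int_0^t\|h\|_\Omega\,\dd t'\le5\tau+\oo$, which improves the third bound in \eqref{boot}.

\emph{Step 4. The amplitude.} By \eqref{rel}, \eqref{Bsmall} and \eqref{JA}, the function $\rr\eps^{-2}q^2$ equals $A_0^2/J^2+\oo$ on the ring and is $\oo$ elsewhere. Then \eqref{J} and \eqref{hform} give
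$$\p_\tau J^2=A_0^2-WJ^2+\tilde e,\qquad\int\sup_a|\tilde e|\,\dd\tau=\oo .$$
Since $W\ge0$ and $J^{\pm1}\preceq1$, comparison with \eqref{Jbar} yields the three identities in (c). In particular $W\le\sup_a\bar A^2+\oo$. The equation $\p_\tau\bar A^2=(W-\bar A^2)\bar A^2$ now shows that $\sup_a\bar A^2\le1+\oo$. This completes (c) and improves the second bound in \eqref{boot}.
\end{proof}

\section{Formation of a thin layer}\label{S5}

We first show that the averaged intensity stays close to $\psi^2$.

\begin{lemma}\label{LW}
On the ring, for $0\le t\le t_1$, we have $|W-\psi^2|\lesssim1/\Lambda$.
\end{lemma}
\begin{proof}
Let $Y=W-\psi^2$ and
$$H(\tau)=\int_{-L}^L(|\bar A|-\psi)^2\bar J\,\dd a=\int_{-L}^L\big(A_0^2/\bar J-2|A_0|\psi+\psi^2\bar J\big)\,\dd a .$$
Then $H(0)\lesssim1/L$. By \eqref{Wdef}, \eqref{Jbar} and Proposition \ref{Pfar},
\begin{equation}\label{Wa}
W_a=\kappa(\bar A^2-W)\bar J+\oo,\qquad\bar J_\tau=\tfrac12(\bar A^2-W)\bar J .
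\end{equation}
At the endpoint $a_*=-L\operatorname{sign}\kappa$, the kernel $K$ sees only the exterior of the ring, so $Y(a_*)=\oo$. On the support of $\psi_a$ we have $\bar J\ge|A_0|/2\ge\psi/4$. Therefore
\begin{equation}\label{psia}
\int|(\psi^2)_a|^2\bar J^{-1}\,\dd a\lesssim1/L .
\end{equation}
The first equation in \eqref{Wa} can be written as
$$Y_a+\kappa Y\bar J=\kappa(\bar A^2-\psi^2)\bar J-(\psi^2)_a+\oo .$$
Multiply by $Y/\kappa$ and integrate over the interval between $a_*$ and an arbitrary point. With \eqref{psia} and $|\bar A|\le2$, this gives
\begin{equation}\label{Y}
\sup_aY^2+\int Y^2\bar J\,\dd a\lesssim H+1/L .
\end{equation}
Next, $\psi^2-\bar A^2=-Y-(\bar A^2-W)$ and $(\bar A^2-W)\bar J_\tau\ge0$. Hence
$$H'=\int(\psi^2-\bar A^2)\bar J_\tau\,\dd a\le-\int Y\bar J_\tau\,\dd a=-\frac1{2\kappa}\int Y\big(Y_a+(\psi^2)_a\big)\,\dd a+\oo .$$
The contribution of $YY_a$ is at most $Y(a_*)^2/(4|\kappa|)=\oo$. By \eqref{psia} and \eqref{Y}, we get $H'\lesssim L^{-1/2}(H+1/L)^{1/2}$. As $\tau\lesssim\Lambda$, it follows that $(H+1/L)^{1/2}\lesssim\Lambda L^{-1/2}=1/\Lambda$. Now apply \eqref{Y}.
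\end{proof}

Let $\mathcal{T}(t)$ be the interval between the two rays with labels $a=\pm\sqrt\ell/L$. This is the thin layer.

\begin{proposition}\label{Player}
At time $t_1$,
$$X_2\lessapprox\eps\ell^{-1/2}=\eps^{-1/10},\qquad X_2[\rr-\eps]\lessapprox\eps^{1/2},\qquad|\mathcal{T}|\lesssim\ell,\qquad\int_{\mathcal{T}}\cA\,\dd z\gtrsim\eps .$$
\end{proposition}
\begin{proof}
The solution of \eqref{Jbar} is
$$\bar J^2=E(0)+A_0^2\int_0^\tau E(\tau')\,\dd\tau',\qquad E(\tau')=\exp\Big(-\int_{\tau'}^\tau W\Big).$$
By Lemma \ref{LW} and $\tau\lesssim\Lambda$, we have $E(\tau')\sim e^{-\psi^2(\tau-\tau')}$. Hence
$$\bar J^2\sim e^{-\psi^2\tau}+\tanh^2(La)\,\big(1-e^{-\psi^2\tau}\big).$$
In particular $\bar J\lesssim1$ at all times, and at time $t_1$
\begin{equation}\label{Jfinal}
\p_ar_a\sim\bar J\sim\sqrt\ell+\min(1,L|a|).
\end{equation}
So $|\mathcal{T}|\lesssim\ell$, and $\pm\bar A\gtrsim1$ at $a=\pm\sqrt\ell/L$. By \eqref{rel} and Proposition \ref{Pfar}, both $\cA-\p_zA$ and $\cB$ are $\oo$ in $L^2(\dd r)$. This proves the last two assertions.

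By \eqref{Wa}, $|W_a|\lesssim1$, so $|E_a|\lesssim\Lambda E$. Also $|A_0|\lesssim\bar J$ and $|A_0'|\lesssim L$. Differentiating the formula for $\bar J^2$ gives $|\bar J_a|\lesssim\Lambda L$, and then $|\bar A_a|\lessapprox1/\bar J$. For $|a|\le1/L$, \eqref{Jfinal} shows that $\ell+|r_a-\rr|\lesssim\bar J^2$. For the other labels, $\bar J\sim1$. Regard $\bar A$ as a function of $r$, extended by zero outside the ring. Then
$$|\bar A_r|\lessapprox1+\frac1{\ell+|r-\rr|},$$
and the ring has width $O(L)$. Thus the $L^2(\dd r)$ norm of $\bar A_r$ is $\lessapprox\ell^{-1/2}$, and its norm on $r\le\rr-\eps/2$ is $\lessapprox\eps^{-1/2}$.

It remains to pass from $\bar A$ to $A$. The difference quotient of $A$ with step $\delta$ differs from $A_r$ by at most $\delta|A|_2$ in $L^2(\dd r)$. Choose $\delta=\eps^N$ with a fixed $N\ge2$ so large that $\delta|A|_2\le\eps$. Since $|A-\eps\bar A|_0=\oo$, every interval $I$ satisfies
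$$\|A_r\|_{L^2(I)}\le\eps\|\bar A_r\|_{L^2(I+[0,\delta])}+2\eps .$$
The first two assertions follow.
\end{proof}

\section{Focusing: Proof of Theorem \ref{thm1}}\label{S6}

Let $r_*=\eps^{13/6}$, so that $\ell/r_*=\eps^{1/30}$. We follow the solution from $t_1$ to the time $t_2$ at which $\rr=r_*$. All time integrals in this section start at $t_1$.

\begin{lemma}\label{Lnear}
The solution is smooth up to and including $t_2$, and on $[t_1,t_2]$
\begin{equation}\label{boot2}
\|\sigma\|_\infty\le\eps^{1/5},\qquad\|V\|_{H^1}^2+\int\cD_1\,\dd t\le\eps^{1/2},\qquad\int\|h\|_\Omega\,\dd t\le\eps^{1/5}.
\end{equation}
Moreover, for every ray $r_\bullet$ in the layer,
\begin{equation}\label{near}
X_2^2+\int\cB^2(t,r_\bullet)\,\dd t\lessapprox\eps^2/\ell,\qquad\int\|q\|_\infty^2\,\dd t\lessapprox\eps^{4/5}.
\end{equation}
\end{lemma}
\begin{proof}
We assume \eqref{boot2} on an interval starting at $t_1$, improve it, and bound $\|\U\|_{H^2}$. On this interval $-\rr'\sim1$, and $X_1\lessapprox\eps$ by \eqref{energy}.

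Let $r_\flat$ be the ray through $\rr-\eps$ at time $t_1$. Once a ray has reached the origin, we set it equal to zero. By \eqref{J} and \eqref{boot2}, the distance between two rays in $\Omega$ stays comparable to its value at $t_1$ until one of them reaches the origin. Since $\rr$ decreases,
$$r_{-L}\ge\rr-CL,\qquad r_\flat\ge\rr-C\eps,\qquad|\mathcal{T}|\lesssim\ell .$$
Put $\omega=(1+\rr)^{-1/2}$. Then $\int\omega^2\,\dd t\lesssim L$, and $(1+r)^{-1/2}\lessapprox\omega$ on $\Omega$. Lemma \ref{Lrad} gives
$$\|h\|_\Omega\lessapprox\omega\cD_1^{1/2},\qquad\|h_r\|_\Omega\lessapprox\omega\cD_2^{1/2},\qquad|q(r)|\lessapprox\omega\,(X_1+X_2[r]).$$
Since $\int\omega\cD_1^{1/2}\,\dd t\lessapprox\eps^{1/4}$, the third bound in \eqref{boot2} is improved. Insert these estimates in \eqref{W2} and use Proposition \ref{Player}. Gronwall's inequality gives the first bound in \eqref{near}, and also $X_2[r_\flat]\lessapprox\eps^{1/2}$.

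We now bound $q$. For $r\le r_\flat$ we have $q^2\lessapprox\eps\omega^2$. If $r\ge r_\flat$ and $\rr\ge2C\eps$, then $q^2\lesssim X_1X_2/r\lessapprox\eps^{9/10}/\rr$. If $\rr\le2C\eps$, we use $q^2\lesssim X_2^2\lessapprox\eps^{-1/5}$. In all cases
$$\|q\|_\infty^2\lessapprox\frac{\eps^{4/5}}{\rr+\eps},$$
which gives the second bound in \eqref{near}. By \eqref{F1} and \eqref{equiv},
\begin{equation}\label{V1}
\|V\|_{H^1}^2+\int\big(\cD_1+\|\Sigma\|_{H^1}^2\big)\,\dd t\lessapprox\eps^{4/5}\eps^{-1/5}=\eps^{3/5}.
\end{equation}
This improves the second bound in \eqref{boot2}.

Finally let $\mathcal{N}^2=\sup\cE_2+\int\cD_2\,\dd t$ and $\mathcal{M}=\sup X_3$. From \eqref{F2}, \eqref{W3}, \eqref{equiv} and the bounds just proved,
$$\mathcal{N}\lessapprox1+\eps^{2/5}\mathcal{M}+\eps^{3/10}\mathcal{N},\qquad\mathcal{M}\lessapprox X_3(t_1)+\eps^{-1/10}\mathcal{N}.$$
Hence $\mathcal{N}+\mathcal{M}\preceq1$, and so $\|\U\|_{H^2}\preceq1$. Now \eqref{V1} and \eqref{BG}, with $N$ a large power of $1/\eps$, give $\|\sigma\|_\infty\lessapprox\eps^{3/10}$. This improves the first bound in \eqref{boot2} and completes the continuity argument.
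\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
We show that the jump across the layer survives until $t_2$. In the layer $r=\rr+O(\ell)\sim\rr$, and $J$ is comparable to its value at $t_1$. So \eqref{near} gives
\begin{equation}\label{layer}
\int_{\mathcal{T}}|\cA|\,\dd z\lesssim\sqrt\ell\,X_2\lessapprox\eps,\qquad\iint_{\mathcal{T}}\cB^2\,\dd z\,\dd t\lessapprox\eps^2 .
\end{equation}
By \eqref{cA} and \eqref{J},
$$\ddt\int_{\mathcal{T}}\cA\,\dd z=\int_{\mathcal{T}}\Big(h\cA+\tfrac12(D_-\log k)\cB+\sqrt k\,\rho^{-1}h_rq\Big)\dd z .$$
We integrate the three terms in time. The first is $\lessapprox\eps^{6/5}$ by \eqref{boot2} and \eqref{layer}. For the second, $|D_-\log k|\lesssim r^{-1}+|h|+|\sigma_r|$, so
$$\iint_{\mathcal{T}}|D_-\log k|^2\,\dd z\,\dd t\lesssim\int\Big(\frac{\ell}{\rr^2}+\frac{\|V\|_{H^1}^2}{\rr}\Big)\dd t\lessapprox\frac{\ell}{r_*}+\eps^{1/2}\lesssim\eps^{1/30}.$$
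By \eqref{layer}, the second term is therefore $\lessapprox\eps^{1+1/60}$. The third is at most
$$C\sqrt\ell\int\|q\|_\infty\cD_1^{1/2}\,\dd t\lessapprox\eps^{11/10+2/5+1/4}.$$
All three are $o(\eps)$. By Proposition \ref{Player}, $\int_{\mathcal{T}}\cA\,\dd z\gtrsim\eps$ throughout $[t_1,t_2]$.

The times at which $r_*\le\rr\le2r_*$ form an interval of length comparable to $r_*$. By \eqref{layer}, it contains a time $t_\eps$ at which
$$\int_{\mathcal{T}}|\cB|\,\dd z\lessapprox\eps\,(\ell/r_*)^{1/2}=\eps^{1+1/60}.$$
At this time $\sqrt k=\sqrt\rr\,(1+O(\eps^{1/30}))$ in the layer. The increment of $rq$ across the layer is then
$$\int_{\mathcal{T}}\Delta\phi\;r\,\dd r=\int_{\mathcal{T}}\sqrt k\,(\cA+\cB)\,\dd z\gtrsim\eps\sqrt{r_*}\,.$$
At one of the two endpoints of $\mathcal{T}$ we must have
$$|\nabla\bd|=|q|\gtrsim\eps\,r_*^{-1/2}=\eps^{-1/12}.$$
Finally $t_\eps\le2R$ and $\log R=L+\frac{22}5\Lambda\eps^{-2}$. The bounds on $\rho$ and $\bu$ follow from Proposition \ref{Pfar}, \eqref{boot2} and Lemma \ref{Lrad}. Undoing the normalization $\mu_4+\xi=1$ changes only the constants. \qed

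\section{Generic data: Proof of Theorem \ref{thm2}}\label{S7}

We now drop the radial symmetry. The solution of Theorem \ref{thm1} can be added to any other solution, provided it is placed far enough away.

\begin{lemma}\label{Lsum}
Let $\U^0,\U^1\in C([0,T];\mathcal{X}^3)$ be solutions, let $|y_n|\to\infty$, and put $\U_n^\sharp=\U^0+\U^1(\cdot,\cdot-y_n)$. Let $\U_n$ be solutions with $\|\U_n(0)-\U_n^\sharp(0)\|_{H^3}\to0$. Then $\U_n$ exists on $[0,T]$ for large $n$, and $\U_n-\U_n^\sharp\to0$ in $C([0,T];W^{1,\infty})$.
\end{lemma}
\begin{proof}
The system has the form $\p_t\U=\sum_{1\le|\alpha|\le2}M_\alpha(\U)\p^\alpha\U$ with smooth matrices $M_\alpha$. So $\U_n^\sharp$ solves it up to an error bounded by products of one summand with first or second derivatives of the other. The two trajectories are compact in $H^3$, so this error tends to zero in $C([0,T];L^2)$.

As long as $\|\U_n-\U_n^\sharp\|_{W^{1,\infty}}\le1$, inequality \eqref{tame} bounds $\U_n$ in $H^3$ uniformly in $n$. The usual $L^2$ energy estimate for the difference then gives $\|\U_n-\U_n^\sharp\|\to0$ uniformly in time. By the interpolation inequality $\|f\|_{W^{1,\infty}}\lesssim\|f\|^{1/3}\|f\|_{H^3}^{2/3}$, the difference tends to zero in $W^{1,\infty}$. A continuity argument finishes the proof.
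\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
For $M\in\mathbb{N}$, let $\mathcal{O}_M\subset\mathcal{X}^s$ be the set of data whose solution satisfies $\|\nabla\phi(t)\|_\infty>M$ at some $t<T^*$. This set is open, by Lemma \ref{Lsum} with $\U^1=0$. Let $\mathcal{G}_M$ be the set of data for which $T^*=\infty$ and $\sup_t\|\nabla\phi(t)\|_\infty\le M$. It is disjoint from $\mathcal{O}_M$.

Take $\U^0(0)\in\mathcal{G}_M$ and $\delta>0$. By Theorem \ref{thm1} there is a solution $\U^1$ on an interval $[0,T]$ with $\|\U^1(0)\|_{H^s}<\delta$ and $\|\nabla\phi^1(T)\|_\infty>2M+1$. By Lemma \ref{Lsum}, the datum $\U^0(0)+\U^1(0,\cdot-y)$ lies in $\mathcal{O}_M$ when $|y|$ is large. Its distance from $\U^0(0)$ is less than $\delta$.

Thus $\mathcal{G}_M$ is contained in the boundary of the open set $\mathcal{O}_M$, and it is nowhere dense. The union of the sets $\mathcal{G}_M$ is of first category, and every datum outside it satisfies one of the two alternatives. Such data are dense by Baire's theorem. \qed

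\end{document}
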